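\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath}

\begin{document}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\g{{\mathfrak g}}
\def\p{{\mathfrak p}}
\def\diag{\operatorname{diag}}

\title{The $SU(4)$-structures on a line bundle over the flag manifold
and a short proof of the Bazaikin--Malkovich theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We give a short proof that the Bazaikin--Malkovich metrics are
smooth, complete and pairwise nonhomothetic, have holonomy $SU(4)$,
and join the two Calabi metrics. The structure is written in a
unitary co-frame which is regular on the zero section. The holonomy
group and the parameter of the family are then recovered from the
curvature of the normal bundle of this section.
\end{abstract}

\sloppy

\section[]{Introduction.}

In \cite{Calabi} Calabi found two series of explicit complete metrics
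with special holonomy. The first is defined on the canonical bundles
of K\"ahler--Einstein manifolds of positive scalar curvature, and the
second, which is hyperk\"ahler, on $T^*\C P^m$. Bazaikin and
Malkovich \cite{BM} showed that in dimension $8$ one metric of each
series belongs to a common algebraic family. This family was studied
independently by Reidegeld \cite{Reid}.

To describe it, let $F$ be the manifold of complete flags in $\C^3$,
and let $H\to F$ be the complex line bundle whose circle bundle is the
Aloff--Wallach space $M=N_{1,1}$. Let $\eta_1,\ldots,\eta_7$ be the
co-frame adapted to the $3$-Sasakian structure of $M$; it is written
out in the next section. For $0\le\alpha\le1$ and $r>1$ put
\begin{equation*}
\begin{split}
\bar g_\alpha={}&
\frac{r^4(r^4-\alpha^4)}{r^8-2\alpha^4(r^4-1)-1}\,dr^2
+\frac{r^8-2\alpha^4(r^4-1)-1}{r^2(r^4-\alpha^4)}\,\eta_1^2
+r^2(\eta_2^2+\eta_3^2)\\
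&+(r^2+\alpha^2)(\eta_4^2+\eta_5^2)+(r^2-\alpha^2)(\eta_6^2+\eta_7^2).
\end{split}\tag{$*$}
\end{equation*}
Our subject is the main result of \cite{BM}.

\vskip0.2cm

{\bf Theorem 1.} {\it Formula $(*)$ extends over $r=1$ to smooth
complete metrics, no two of which are homothetic. Moreover:

1) for $0\le\alpha<1$ the underlying manifold is the tensor square
$H/\Z_2$ of $H$, and the holonomy group is $SU(4)$; for $\alpha=0$
one gets Calabi's metric on this line bundle;

2) for $\alpha=1$ one gets Calabi's hyperk\"ahler metric on
$T^*\C P^2$, and the holonomy group is $Sp(2)$.}

\vskip0.2cm

The proof in \cite{BM} derives a nonlinear system of five ODE's for a
parallel $Spin(7)$-structure, integrates it in a special case, applies
a smoothness criterion, and excludes $Sp(2)$ by passing to the
asymptotic cone. Malkovich \cite{Malk} extended the family to higher
dimensions using the formulas of \cite{CGLP} for the Ricci tensor.
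The existence of the metrics with $\alpha<1$ also follows from the
generalized Calabi ansatz; see Dancer and Wang \cite{DW}, Achmed-Zade
and Bykov \cite{AB}, and especially van Coevering \cite{vC}, whose
construction is the closest to ours. The ansatz gives a Ricci-flat
K\"ahler metric, and the exact holonomy group requires a further
argument.

The proof below starts from the Maurer--Cartan equation of $SU(3)$ and
solves no differential equations. In a suitable fibre coordinate the
$SU(4)$-structure is visibly smooth and its two forms are visibly
closed. The main point is the treatment of holonomy. The curvature
operators of planes with one direction tangent and one normal to the
zero section already generate the whole of $\mathfrak{su}(4)$ or
$\mathfrak{sp}(2)$, and by the Bianchi identity this can be seen from
the normal bundle alone. So we need neither the full curvature tensor
nor the theorems of de Rham and Berger. The same normal bundle
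determines $\alpha$. Apart from textbook Riemannian and K\"ahler
geometry we quote only the standard descriptions of the two Calabi
metrics, with which $(*)$ has to be compared.

Several ingredients are borrowed. The co-frame and the primitive of
the K\"ahler form appear, for $\alpha=1$, in \cite{CGLP}. The
differential of the tautological form is the usual holomorphic volume
form on a canonical bundle (see, for example, \cite{Wang}), and the
radial coordinate is treated as a function of the fibre norm in
\cite{Calabi,vC}. The quotient computation for $\alpha=1$ is known
\cite[Appendix D]{CGLP}, \cite{Dirac}; we repeat it for completeness.
Holonomy has been computed on a zero section in other examples, such
as \cite{Alb}, and our use of convexity is the classical one of
\cite{BO}.

\section[]{Description of the co-frame and of the line bundle over the
flag manifold.}

Let $u_1,u_2,u_3$ be the columns of $u\in SU(3)$ and let
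$\theta=u^{-1}du$. Thus $du_k=\sum_j u_j\theta_{jk}$,
$\theta_{kj}=-\bar\theta_{jk}$ and $d\theta=-\theta\wedge\theta$.
Write $\theta_{11}=ix$, $\theta_{22}=iy$ and
$$
\eta=\frac{x-y}{2},\qquad \zeta=\frac{x+y}{2},\qquad
\phi_1=\theta_{21},\quad \phi_2=\theta_{31},\quad \phi_3=\theta_{23},
$$
$$
\sigma_j=\frac i2\,\phi_j\wedge\bar\phi_j,\qquad
\psi=\phi_1\wedge\phi_2\wedge\phi_3 .
$$
For a complex $1$-form $\phi$ we put
$|\phi|^2=(\operatorname{Re}\phi)^2+(\operatorname{Im}\phi)^2$.

\vskip0.2cm

{\bf Lemma 1.} {\it These forms satisfy}
\begin{equation*}
d\eta=2\sigma_1+\sigma_2+\sigma_3,\qquad d\zeta=\sigma_2-\sigma_3,
\qquad d\psi=4i\,\eta\wedge\psi. \tag{1}
\end{equation*}

{\bf Proof.} The entries $11$, $22$ and $21$ of
$d\theta=-\theta\wedge\theta$ are
\begin{equation*}
dx=2(\sigma_1+\sigma_2),\qquad dy=-2(\sigma_1+\sigma_3),\qquad
d\phi_1=2i\,\eta\wedge\phi_1+\phi_2\wedge\phi_3. \tag{2}
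\end{equation*}
The first two give $d\eta$ and $d\zeta$. By the third,
$\psi=\phi_1\wedge d\phi_1$, and so
$d\psi=d\phi_1\wedge d\phi_1=4i\,\eta\wedge\psi$. The lemma is proved.

\vskip0.2cm

Let $T\subset SU(3)$ be the diagonal torus and $S\subset T$ the circle
$\{\diag(e^{is},e^{is},e^{-2is})\}$, so that $F=SU(3)/T$ and
$M=SU(3)/S$. The co-frame in $(*)$ is given, along a local section of
$SU(3)\to M$, by
$$
\eta_1=\eta,\quad \eta_2-i\eta_3=\phi_1,\quad
\sqrt2\,(\eta_4+i\eta_5)=\phi_2,\quad
\sqrt2\,(\eta_6-i\eta_7)=\phi_3 .
$$
Indeed, with $\eta_{jk}=\eta_j\wedge\eta_k$, equations (2) turn into
the relations which normalize the co-frame in \cite{BM}:
$$
d\eta_1=2(\eta_{45}-\eta_{67}-\eta_{23}),\quad
d\eta_2=2(\eta_{46}-\eta_{75}-\eta_{31}),\quad
d\eta_3=2(\eta_{47}-\eta_{56}-\eta_{12}),
$$
and $2(\eta_{45}+\eta_{67})=d\zeta$ is the K\"ahler form of the base
$\C P^2=\{[u_3]\}$. Put
$$
\rho=r^2,\qquad a=\frac{\rho+\alpha^2}{2},\qquad
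b=\frac{\rho-\alpha^2}{2},
$$
$$
P=(\rho^2-\alpha^4)^2-(1-\alpha^4)^2,\qquad
Q=\rho(\rho^2-\alpha^4)=4\rho ab,\qquad W=\frac PQ .
$$
Then $dP/d\rho=4Q$, and $(*)$ reads
\begin{equation*}
\bar g_\alpha=\frac{d\rho^2}{4W}+W\eta^2+\rho|\phi_1|^2+a|\phi_2|^2
+b|\phi_3|^2. \tag{3}
\end{equation*}

The bundle $H$ consists of the pairs $(u_1,cu_2)$, $c\in\C$, taken up
to a common unit factor, together with the line $[u_3]$. In other
words, it is the quotient of $SU(3)\times\C$ by the action
$(u,c)\mapsto(u\lambda,\lambda_1\lambda_2^{-1}c)$ of
$\lambda=\diag(\lambda_1,\lambda_2,\lambda_3)\in T$. In the coordinate
$v=\bar c^{\,2}$ (the conjugation only chooses the orientation of the
fibres) we obtain
$$
X:=H/\Z_2=(SU(3)\times\C)/T,\qquad
(u,v)\mapsto(u\lambda,(\lambda_2/\lambda_1)^2v).
$$
The element $\lambda$ multiplies $\theta_{jk}$ by
$\lambda_k/\lambda_j$, hence $\psi$ by $(\lambda_1/\lambda_2)^2$. So
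$v\psi$ is a well-defined form on $X$, and $X$ is the bundle of
$(3,0)$-forms on $F$, where the $\phi_j$ are taken to have type
$(1,0)$. The form
$$
Dv=dv+4i\,v\,\eta
$$
vanishes on the $T$-orbits and transforms as $v$ does. It defines an
$SU(3)$-invariant unitary connection $D$ on $X\to F$ with curvature
$4i\,d\eta$. The slice $\{v\in\R,\ v>0\}$ submerses onto
$X\setminus F$ and identifies it with $(M/\Z_2)\times\R_+$.

Both holonomy groups will be found from the following lemma. Recall
that a component $Z$ of the fixed set of an isometry is totally
geodesic. Hence the curvature of its normal bundle is $R(Y,Y')V$,
where $R$ is the ambient curvature tensor. Here and below $Y,Y'$ are
tangent and $V$ is normal to $Z$ at a point $p$.

\vskip0.2cm

{\bf Lemma 2.} {\it Let $Z$ be a component of the fixed set of an
isometric involution $\tau$. Suppose that the holonomy group at
$p\in Z$ lies in a connected group $G$ whose Lie algebra $\g$ is
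simple and is normalized by $d\tau_p$. Let $\p\subset\g$ be the
subspace of operators anticommuting with $d\tau_p$. Then all the
operators $R(Y,V)$ belong to $\p$. If they span $\p$ and $\p\ne0$,
then the holonomy group is $G$.}

\vskip0.2cm

{\bf Proof.} Curvature operators belong to the holonomy algebra, and
$d\tau_p\,R(Y,V)\,d\tau_p^{-1}=R(Y,-V)$. This proves the first claim.
If they span $\p$, the holonomy algebra contains $\p+[\p,\p]$. By the
Jacobi identity this is an ideal of $\g$. It is nonzero, so it equals
$\g$. Since $G$ is connected, the lemma is proved.

\section[]{Construction of the metrics and computation of their
holonomy.}

{\bf The case $0\le\alpha<1$.} Define $\rho\ge1$ on $X$ by
$P(\rho)=|v|^2$, that is,
$$
\rho^2=\alpha^4+\sqrt{(1-\alpha^4)^2+|v|^2}.
$$
Since $\alpha<1$, the functions $\rho,a,b,Q$ are smooth and positive
on all of $X$, including the zero section $F=\{\rho=1\}$. Consider on
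$SU(3)\times\C$ the forms
$$
e_0=\frac{Dv}{4\sqrt Q},\qquad e_1=\sqrt\rho\,\phi_1,\qquad
e_2=\sqrt a\,\phi_2,\qquad e_3=\sqrt b\,\phi_3 .
$$
Their real and imaginary parts are everywhere independent and vanish
on the $T$-orbits, and $T$ multiplies the $e_j$ by characters whose
product is $1$. Therefore
$$
g=\sum_j|e_j|^2,\qquad \omega=\frac i2\sum_j e_j\wedge\bar e_j,\qquad
\Omega=e_0\wedge e_1\wedge e_2\wedge e_3
$$
is a smooth $SU(4)$-structure on $X$. Denote its almost complex
structure by $J$. On the slice $v=\sqrt P$ we have
$dv=2Q\,d\rho/\sqrt P$, so that
$$
e_0=\frac{d\rho}{2\sqrt W}+i\sqrt W\,\eta .
$$
Hence $g$ is the metric (3). Furthermore, by (1),
$$
\omega=\tfrac12\,d\rho\wedge\eta+\rho\sigma_1+a\sigma_2+b\sigma_3
=\tfrac12\,d(\rho\eta+\alpha^2\zeta),\qquad
\Omega=\tfrac18\,Dv\wedge\psi=\tfrac18\,d(v\psi),
$$
the first identity holding on the slice. By continuity both forms are
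closed on all of $X$.

For a $(1,0)$-form $\beta$ we get
$d\beta\wedge\Omega=d(\beta\wedge\Omega)=0$, so $d\beta$ has no
$(0,2)$-part and $J$ is integrable. Thus $g$ is K\"ahler. The form
$\Omega$ is holomorphic and has constant length, so it is parallel.
Consequently $Hol(\bar g_\alpha)\subset SU(4)$.

Let $\alpha=0$. The metric
$g_F=|\phi_1|^2+\frac12|\phi_2|^2+\frac12|\phi_3|^2$ on $F$ has
K\"ahler form $\frac12d\eta$. Since $\psi$ has constant length and
$d\psi=4i\,\eta\wedge\psi$, the Chern connection of the canonical
bundle is $D$, and the Ricci form is $4\,d\eta$. So $g_F$ is
K\"ahler--Einstein with $Ric=8g_F$. Formula (3) becomes
$$
\bar g_0=\frac{dr^2}{1-r^{-8}}+r^2(1-r^{-8})\,\eta^2+r^2g_F ,
$$
where $4i\eta$ is the connection form on the unit circle bundle. This
is the standard expression \cite{PP} of Calabi's metric on the
canonical bundle of $(F,g_F)$.

\vskip0.2cm

{\bf The case $\alpha=1$.} We use the following description of
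Calabi's hyperk\"ahler metric; see \cite{HKLR} and
\cite[Section 3.2]{Hit}. Up to scale, it is the quotient of the metric
induced from $\C^3\times\C^3$ on
$$
L=\Big\{(z,w)\ \Big|\ \sum_j z_jw_j=0,\ |z|^2-|w|^2=1\Big\}
$$
by the free circle action $(z,w)\mapsto(e^{is}z,e^{-is}w)$. Here
$L/S^1=T^*\C P^2$, the zero section is $\{w=0\}$, and the holomorphic
symplectic form is induced by $\sum dz_j\wedge dw_j$.

Put $\rho=|z|^2+|w|^2$. The substitution $z=\sqrt a\,u_1$,
$w=\sqrt b\,\bar u_2$ identifies $L\cap\{w\ne0\}$ with
$SU(3)\times(1,\infty)$, and the circle with $S$. The induced metric
is
$$
\frac{d\rho^2}{16}\Big(\frac1a+\frac1b\Big)
+a\,(x^2+|\phi_1|^2+|\phi_2|^2)+b\,(y^2+|\phi_1|^2+|\phi_3|^2).
$$
Now $a+b=\rho$, $W=4ab/\rho$ and
$ax^2+by^2=W\eta^2+\rho^{-1}(ax+by)^2$, so this metric equals
$$
\bar g_1+\rho^{-1}(ax+by)^2 .
$$
The first term vanishes along the circle orbits and the second on
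their orthogonal complements. Hence the quotient metric is $\bar g_1$.
Thus $\bar g_1$ is Calabi's metric; in particular, it is smooth on
$T^*\C P^2$ and $Hol(\bar g_1)\subset Sp(2)$.

\vskip0.2cm

{\bf Proof of Theorem 1.} It remains to find the holonomy groups, to
check completeness, and to distinguish the metrics. In both cases
$Z=\{\rho=1\}$ denotes the zero section.

\vskip0.1cm

{\it Holonomy for $\alpha<1$.} The rotations $v\mapsto e^{is}v$ are
isometries. Apply Lemma 2 to $G=SU(4)$ and $\tau:v\mapsto-v$. The
space $\p$ is the off-diagonal block of $\mathfrak{su}(4)$ for the
splitting $T_pX=T_pF\oplus\C$, so $\dim_\R\p=6=\dim_\R F$.

The normal bundle of $F$ is $X\to F$ itself, with a constant multiple
of the metric $|v|^2$. The normal connection and $D$ are both metric
and $SU(3)$-invariant, so they differ by an invariant $1$-form on $F$.
This form is zero, because $T$ fixes no nonzero tangent vector.
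Therefore
\begin{equation*}
R(Y,Y')V=4\,d\eta(Y,Y')\,JV, \tag{4}
\end{equation*}
and $d\eta$ is nondegenerate on $F$ by (1).

Fix $V\ne0$ and suppose that $R(Y,V)=0$. The isometry $v\mapsto iv$
fixes $Y$ and takes $V$ to $JV$, so $R(Y,JV)=0$ as well. The Bianchi
identity gives $R(V,JV)Y=0$. Hence, for all $Y'$,
$$
4\,d\eta(Y,Y')\,|V|^2=\langle R(Y,Y')V,JV\rangle
=\langle R(V,JV)Y,Y'\rangle=0,
$$
and $Y=0$. So the map $Y\mapsto R(Y,V)$ from $T_pF$ to $\p$ is
injective, and therefore onto. By Lemma 2, $Hol(\bar g_\alpha)=SU(4)$.

\vskip0.1cm

{\it Holonomy for $\alpha=1$.} Take $G=Sp(2)$, $\tau(z,w)=(z,-w)$, and
let $p$ be the class of $((1,0,0),0)$. The tangent space at $p$ is the
flat space with coordinates $(z_2,z_3;w_2,w_3)$, and
$$
\p=\left\{\begin{pmatrix}0&-\bar B\\ B&0\end{pmatrix}\ \Big|\
B=B^{T}\in\C^{2\times2}\right\}.
$$
The isometries $(z,w)\mapsto(Uz,\bar Uw)$, $U\in U(3)$, are transitive
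on $Z$. The subgroup $U(2)$ fixing $(1,0,0)$ acts on $\p$ by
$B\mapsto\bar UB\bar U^{T}$. This action is irreducible over $\C$, and
also over $\R$, since the centre acts by all unit scalars. So the span
of the operators $R(Y,V)$ is either $\p$ or $0$. In the second case
the Bianchi identity gives $R(Y,Y')V=0$ at $p$, hence at every point
of $Z$. Then the normal bundle $T^*\C P^2$ is flat over a simply
connected base, and so is trivial. This contradicts $\chi(\C P^2)=3$.
By Lemma 2, $Hol(\bar g_1)=Sp(2)$.

\vskip0.1cm

{\it Completeness.} For $0\le\alpha\le1$ and $\rho>1$ we have
\begin{equation*}
W=\rho-\frac{\alpha^4}{\rho}-\frac{(1-\alpha^4)^2}{Q}. \tag{5}
\end{equation*}
So $|dr|^2=W/\rho\le1$. The function $r$ is smooth, proper and
$1$-Lipschitz, which implies completeness.

\vskip0.1cm

{\it Homotheties.} Outside $Z$ write (3) as $dt^2+g_t$, where $t$
increases with $\rho$. The coefficients $\rho,a,b$ and, by (5), $W$
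have positive derivatives. So the Hessian $\frac12\partial_tg_t$ of
$t$ is positive definite on the level sets. Hence, along a nonconstant
geodesic, $\rho$ cannot have a local maximum at a point outside $Z$.
Looking at the maximum of $\rho$, we see that $Z$ contains every
closed connected totally geodesic submanifold of positive dimension
(closed means compact without boundary). It follows that a homothety
between two metrics of the family maps one zero section onto the
other.

The dimension of $Z$ now separates $\alpha=1$ from $\alpha<1$. For
$\alpha<1$ a homothety preserves the normal connection, so by (4) it
takes $d\eta$ to $\pm d\eta$. By (1) and (3), the singular values of
$d\eta$ with respect to the metric of $Z$ are
$$
\frac{2}{1+\alpha^2},\qquad 2,\qquad \frac{2}{1-\alpha^2}.
$$
The ratio $(1+\alpha^2)/(1-\alpha^2)$ of the largest to the smallest
is therefore a homothety invariant, and it determines $\alpha$. The
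theorem is proved.

\section[]{A generalization to higher dimensions.}

The argument also applies to the metrics of Malkovich \cite{Malk} in
dimension $4(n+1)$. Replace $SU(3)$ by $SU(n+2)$, the torus by
$S(U(1)\times U(1)\times U(n))$, and $\phi_2,\phi_3$ by the $n$-tuples
$(\theta_{k1})$, $(\theta_{2k})$, $3\le k\le n+2$. Equations (2) hold
with summation over $k$, and $\psi=\phi_1\wedge(d\phi_1)^n$ satisfies
$d\psi=2(n+1)i\,\eta\wedge\psi$. With
$$
P=(\rho^2-\alpha^4)^{n+1}-(1-\alpha^4)^{n+1},\quad
Q=\rho(\rho^2-\alpha^4)^n,\quad
e_0=\frac{dv+2(n+1)i\,v\,\eta}{2(n+1)\sqrt Q},
$$
the steps of Section 3 give holonomy $SU(2n+2)$ for $\alpha<1$ and
$Sp(n+1)$ for $\alpha=1$.

\end{document}
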